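\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{Geography of log surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J29; Secondary: 14J17, 14J27, 14E20}
\keywords{Log Chern numbers, geography problem, Noether inequality, stable surface}

\begin{document}

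\begin{abstract}
Let $(X,D)$ be a minimal complex log surface of general type with non-empty normal crossings boundary $D$, and let $\bar c_1^2=(K_X+D)^2$ and $\bar c_2=e(X\setminus D)$ be its log Chern numbers. We solve the geography problem for these surfaces. A pair of positive integers $(v,c)$ occurs as $(\bar c_1^2,\bar c_2)$ if and only if $v/3\leq c\leq N(v)$, where $N(1)=25$, $N(2)=36$, $N(3)=37$, and $N(v)=12v$ for $v\geq4$. The upper bound is the sharp form of Noether-type inequalities of Sakai and Zhang. We also solve the geography problem for normal Gorenstein stable surfaces: positive integers $(K^2,\chi)$ occur if and only if $K^2\geq2\chi-6$ or $K^2=\chi-1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, connected, projective surface over $\CC$, and let $D$ be a reduced curve on $X$ whose only singularities are nodes. We call $(X,D)$ a \textit{log surface} with \textit{boundary} $D$.

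The \textit{geography problem} asks which pairs of integers are the Chern numbers of a minimal surface of general type. We answer this question completely for log surfaces (Theorem \ref{thm: geography}). One half of the answer is a sharp logarithmic Noether inequality (Theorem \ref{thm: noether}), and the other half is a list of constructions reaching every pair that the inequalities allow. Related arguments determine all pairs $(K^2,\chi)$ of normal Gorenstein stable surfaces (Theorem \ref{thm: stable}).

\subsection{Log Chern Numbers}\hfill

The \textit{log Chern numbers} of $(X,D)$ are the Chern numbers of the bundle $\Omega^1_X(\log D)$, namely
\[\bar c_1^2=(K_X+D)^2,\qquad \bar c_2=e(X\setminus D),\]
where $e$ is the topological Euler characteristic.

\begin{defn}\label{dfn: minimal}
A log surface $(X,D)$ is \textit{minimal of general type} if $K_X+D$ is nef, $(K_X+D)^2>0$, and $(K_X+D)\cdot E>0$ for every $(-1)$-curve $E$ on $X$ (cf.\ \cite{Sakai}, \cite{Zhang}).
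\end{defn}

For $D=0$ this is the usual notion. Without the condition on $(-1)$-curves there would be no upper bound for $\bar c_2$: blowing up a smooth point of $D$ and replacing $D$ by its strict transform fixes $\bar c_1^2$ and raises $\bar c_2$ by one. As in \cite{Sakai}, a component of $D$ may have nodes. Blowing these up and taking the reduced total transform of $D$ gives a simple normal crossings model with the same open part and the same log Chern numbers.

\subsection{Geography Problem}\hfill

When $D=0$, the Chern numbers satisfy the Bogomolov--Miyaoka--Yau inequality $c_1^2\leq3c_2$, the Noether inequality $c_2\leq5c_1^2+36$, and the congruence $c_1^2+c_2\equiv0$ mod $12$. Persson (\cite{Persson}) and Chen (\cite{Chen}) realized the admissible pairs outside a strip along the line $c_1^2=3c_2$.

For general $D$, the inequality
\begin{equation}\label{eq: BMY}
\bar c_1^2\leq3\bar c_2
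\end{equation}
holds for every minimal log surface of general type by work of Sakai (\cite{Sakai}) and Miyaoka (\cite{Miyaoka}). Equality is attained by an example of Hirzebruch (\cite{Hirzebruch}, see also \cite{DS}) and by its unramified covers.

Noether-type inequalities for log surfaces were proved by Sakai (\cite{Sakai}), Tsunoda--Zhang (\cite{TZ}), and Zhang (\cite{Zhang}). For $D\neq0$ with simple normal crossings and $\kappa(X)\geq0$, Zhang notes that Sakai's results give
\begin{equation}\label{eq: Sakai}
\bar c_2\leq15\bar c_1^2+24,
\end{equation}
and, when the linear system $|K_X+D|$ maps $X$ onto a surface, he proves
\begin{equation}\label{eq: Zhang}
\bar c_2\leq9\bar c_1^2+18.
\end{equation}
Further numerical inequalities for open surfaces appear in recent work of Pardini--Tirabassi (\cite{PT}).

Existence results have mostly concerned the slope $\bar c_1^2/\bar c_2$ of log surfaces built from arrangements of curves, which controls the slopes of their branched covers (\cite{Sommese}, \cite{Urzua}). We refer to Naskr\k{e}cki--Pokora (\cite{NP}) for a survey of the logarithmic geography problem.

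\subsection{Normal Gorenstein Stable Surfaces}\hfill

A \textit{normal Gorenstein stable surface} is a normal projective surface $Y$ with log canonical singularities such that $K_Y$ is Cartier and ample. Its basic invariants are $K_Y^2$ and $\chi(\OO_Y)$. The positivity of $\chi(\OO_Y)$ is due to Blache (\cite{Blache}). Liu--Rollenske (\cite{LR}) studied the geography of Gorenstein stable surfaces that need not be normal, and Franciosi--Pardini--Rollenske (\cite{FPR}) treated the case $K_Y^2=1$.

\subsection{Main Results}\hfill

Our first theorem improves the coefficients $15$ and $9$ in \eqref{eq: Sakai} and \eqref{eq: Zhang} to their optimal values $12$ and $6$, with no hypothesis on $\kappa(X)$.

\begin{theorem}\label{thm: noether}
Let $(X,D)$ be a minimal log surface of general type with $D\neq0$. Then at least one of the following holds:
\begin{enumerate}[\upshape (i)]
\item $\bar c_2\leq6\bar c_1^2+24$.
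\item $\kappa(X)=1$, the curve $D$ has degree $1$ on the fibers of the elliptic fibration of $X$, and $\bar c_2\leq12\bar c_1^2$.
\end{enumerate}
If $|K_X+D|$ maps $X$ onto a surface, then \textup{(i)} holds, and among such log surfaces equality is attained for every positive even value of $\bar c_1^2$.
\end{theorem}
\begin{proof}
The inequalities are Corollary \ref{cor: upper bounds}(i) and (ii). Equality is attained in Proposition \ref{prop: bisection} with $\nu=0$.
\end{proof}

\begin{notation}\label{notation: N}
Put $N(1)=25$, $N(2)=36$, $N(3)=37$, and $N(v)=12v$ for $v\geq4$.
\end{notation}

\begin{theorem}\label{thm: geography}
Let $v,c\in\Z$. There is a minimal log surface of general type $(X,D)$ with $D\neq0$ and $(\bar c_1^2,\bar c_2)=(v,c)$ if and only if
\[v\geq1\quad\text{and}\quad\frac v3\leq c\leq N(v).\]
If $D=0$ is also permitted, exactly four more pairs occur, namely $(1,35)$, $(2,46)$, $(3,45)$, and $(4,56)$.
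\end{theorem}
\begin{proof}
The conditions are necessary by \eqref{eq: BMY} and Corollary \ref{cor: upper bounds}(iii), and they are sufficient by Corollaries \ref{cor: main range} and \ref{cor: exceptional range}. The last statement is Proposition \ref{prop: compact}.
\end{proof}

Theorem \ref{thm: geography} does not decide which of these pairs occur with $D=0$, and we make no claim about that problem. Our last result is the analogue for stable surfaces.

\begin{theorem}\label{thm: stable}
Let $v,\chi\in\Z$. There is a normal Gorenstein stable surface $Y$ with $K_Y^2=v$ and $\chi(\OO_Y)=\chi$ if and only if $v\geq1$, $\chi\geq1$, and
\[v\geq2\chi-6\quad\text{or}\quad v=\chi-1.\]
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop: stable necessary} and \ref{prop: stable existence}.
\end{proof}

\subsection{Outline of Paper}\hfill

Section \ref{section 2} bounds $\bar c_2$ from above, separately for each Kodaira dimension of $X$. When $\kappa(X)\geq0$, we compare $X$ with its minimal model. Each blow-up, and also the boundary, adds at least as much to $\bar c_1^2$ as to $\bar c_2$, which reduces the problem to the classification of minimal surfaces.

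Section \ref{section 3} realizes all pairs with $v/3\leq c\leq12v$, using elliptic curves on abelian surfaces and semistable fibers of elliptic surfaces. Section \ref{section 4} realizes the remaining $26$ pairs, mostly by double covers. Section \ref{section 5} proves Theorem \ref{thm: stable} and is independent of Section \ref{section 4}. Two elementary computations are deferred to the Appendix.

\section*{Notation and Conventions}

All varieties are over $\CC$, and $\equiv$ denotes numerical equivalence of divisors. For a log surface $(X,D)$, we write
\[L=K_X+D,\qquad v=L^2,\qquad c=e(X\setminus D),\qquad \ell=L\cdot D,\]
and we let $\nu$ be the number of nodes of $D$. A \textit{fibration} is a surjective morphism to a smooth curve with connected fibers, and $F$ denotes its general fiber.

A \textit{rational tree} is a connected nodal curve of arithmetic genus $0$. An \textit{elliptic cycle} is a smooth curve of genus $1$, a rational curve with one node, or a cycle of smooth rational curves. The dualizing sheaf of an elliptic cycle is trivial. Hence, by adjunction, $L$ is trivial on every connected component of $D$ that is an elliptic cycle.

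We often use that an effective divisor is nef as soon as it has non-negative degree on each of its components.

\section{Upper Bounds on $\bar c_2$}\label{section 2}

In this section, $(X,D)$ is a minimal log surface of general type.

\subsection{Preliminaries on Surfaces}\hfill

We need the following classical facts.

\begin{prop}\label{prop: classical}
Let $S$ be a smooth projective surface, and let $\chi=\chi(\OO_S)$.
\begin{enumerate}[\upshape (i)]
\item The closed cone of curves of $S$ is generated by its $K_S$-non-negative part and its $K_S$-negative extremal rays. Each such ray is spanned by a $(-1)$-curve, by a fiber of a $\PP^1$-bundle structure on $S$, or by a line in $S=\PP^2$.
\item If $S\to B$ is a relatively minimal elliptic fibration whose multiple fibers have multiplicities $m_i$, then $e(S)=12\chi$ and
\[K_S\equiv\Big(\chi+2g(B)-2+\sum_i\Big(1-\frac1{m_i}\Big)\Big)F.\]
\item If $S$ is minimal of general type, then $\chi\geq1$ and $K_S^2\geq2\chi-6$. In case of equality $K_S^2=2\chi-6$, the system $|K_S|$ has no base points.
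\item All pairs of positive integers $(K^2,\chi)$ with $K^2=2\chi-6$ or $K^2=2\chi-5$ are the invariants of minimal surfaces of general type.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Theorems 1.24 and 1.28]{KM} for (i), and \cite[Chapters V and VII]{BHPV} for (ii) and the inequalities in (iii). The rest is due to Horikawa (\cite{Hor1}, \cite{Hor2}).
\end{proof}

\begin{lemma}\label{lemma: euler}
For any log surface, $c=e(X)+\ell-\nu$.
\end{lemma}
\begin{proof}
Comparing $D$ with its normalization gives $e(D)=2\chi(\OO_D)+\nu$, and adjunction gives $2\chi(\OO_D)=-\ell$.
\end{proof}

\begin{lemma}\label{lemma: boundary}\hfill
\begin{enumerate}[\upshape (i)]
\item No connected component of $D$ is a rational tree.
\item If $C$ is an irreducible curve with $C^2\geq0$, then $L\cdot C\geq1$.
\item If $X\to\PP^1$ is a fibration with $D\cdot F=1$, then $\ell\geq2$ and $\nu\geq2$.
\end{enumerate}
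\end{lemma}
\begin{proof}
For a connected subcurve $Z\subseteq D$, adjunction reads
\begin{equation}\label{eq: adjunction}
L\cdot Z=2p_a(Z)-2+Z\cdot(D-Z).
\end{equation}
A rational tree has a component $Z\cong\PP^1$ meeting the other components at most once. Such a component would have $L\cdot Z<0$, which proves (i). Since $L$ is nef and $L^2>0$, the Hodge index theorem gives (ii).

In (iii), the horizontal part of $D$ is a section $\Gamma\cong\PP^1$, and $\Gamma\cdot(D-\Gamma)\geq2$ by \eqref{eq: adjunction}. Thus $\nu\geq2$. Each connected component $Z$ of $D-\Gamma$ lies in a fiber, so $Z\cdot\Gamma\leq1$, and therefore at least two of them have $Z\cdot\Gamma=1$. For these, $L\cdot Z$ is odd by \eqref{eq: adjunction}, hence positive. As $L$ is nef, we get $\ell\geq2$.
\end{proof}

\subsection{Bounds for Ruled Surfaces}

\begin{prop}\label{prop: ruled}
If $\kappa(X)=-\infty$, then $c\leq4v+12$.
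\end{prop}
\begin{proof}
Note that $K_X\cdot L=v-\ell$. Since $L$ is nef, Proposition \ref{prop: classical}(i) shows that for $m\geq0$, the divisor $K_X+mL$ is nef provided it is non-negative on the $K_X$-negative extremal rays.

\textbf{Case:} $X$ is neither $\PP^2$ nor a $\PP^1$-bundle. These rays are then spanned by $(-1)$-curves, so $K_X+L$ is nef by Definition \ref{dfn: minimal}. From $(K_X+L)^2\geq0$ we get $-K_X^2\leq3v-2\ell$. By Lemma \ref{lemma: euler}, Noether's formula, and $\chi(\OO_X)\leq1$,
\[c=12\chi(\OO_X)-K_X^2+\ell-\nu\leq12+3v.\]

\textbf{Case:} $X$ is $\PP^2$ or a $\PP^1$-bundle. Now $K_X+3L$ is nef by Definition \ref{dfn: minimal} and Lemma \ref{lemma: boundary}(ii). Intersecting with $L$ gives $\ell\leq4v$, so $c\leq e(X)+\ell\leq4+4v$.
\end{proof}

\subsection{Bounds for Non-ruled Surfaces}

\begin{notation}\label{notation: minimal model}
Suppose $\kappa(X)\geq0$. Let $\pi:X\to S$ be the morphism to the minimal model, a composite of $n$ blow-ups, and let $\mathcal E_1,\dots,\mathcal E_n$ be the total transforms on $X$ of their exceptional curves. Put
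\[\chi=\chi(\OO_X),\qquad H=\pi^*K_S,\qquad h=L\cdot H,\qquad r=\sum_{i=1}^nL\cdot\mathcal E_i.\]
\end{notation}

\begin{lemma}\label{lemma: comparison}
With Notation \ref{notation: minimal model}, we have
\[v=h+r+\ell,\qquad c\leq e(S)+r+\ell-\nu.\]
In particular, $h\leq v$ and $c\leq e(S)+v-h$.
\end{lemma}
\begin{proof}
The equality comes from $L=H+\sum\mathcal E_i+D$. Each $\mathcal E_i$ is effective and contains a $(-1)$-curve of $X$, so $L\cdot\mathcal E_i\geq1$ and $r\geq n$. Since $e(X)=e(S)+n$, the inequality follows from Lemma \ref{lemma: euler}.
\end{proof}

\begin{prop}\label{prop: kappa 0}
If $\kappa(X)=0$, then $c\leq v+24$.
\end{prop}
\begin{proof}
Here $h=0$ and $e(S)\leq24$, so Lemma \ref{lemma: comparison} gives the bound.
\end{proof}

\begin{prop}\label{prop: kappa 1}
Suppose $\kappa(X)=1$, and let $d=D\cdot F$ be the degree of $D$ on the fibers of the elliptic fibration $X\to B$. Then $d\geq1$.
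\begin{enumerate}[\upshape (i)]
\item If $d=1$, then $c\leq12v$.
\item If $d\geq2$, then $c\leq6v+24$. Moreover, $c\leq24$ if $v=1$, and $c\leq37$ if $v=3$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $d=L\cdot F\geq1$ by Lemma \ref{lemma: boundary}(ii). By Proposition \ref{prop: classical}(ii), we have $e(S)=12\chi$ and $H\equiv\tau F$, where $\tau>0$ and $\tau\geq\chi+2g(B)-2$. Thus $h=d\tau$.

Suppose $d=1$. If $g(B)\geq1$, put $m=r+\ell$. If $g(B)=0$, put $m=r+\ell-2$, and recall from Lemma \ref{lemma: boundary}(iii) that $\ell\geq2$ and $\nu\geq2$. Either way $m\geq0$, and Lemma \ref{lemma: comparison} gives
\[v\geq\chi+m,\qquad c\leq12\chi+m.\]
This proves (i).

Suppose $d\geq2$. Then $\chi-2\leq\tau\leq h/2\leq v/2$, so
\[c\leq12\chi+v-h\leq12(\tau+2)+v-2\tau\leq6v+24.\]
If $v=1$, then $h=1$ and $\chi\leq2$, so $c\leq24$. If $v=3$, then $\chi\leq3$. For $\chi\leq2$ we get $c\leq26$, and for $\chi=3$ we get $h\geq2$ and $c\leq37$.
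\end{proof}

\begin{lemma}\label{lemma: canonical degree}
Suppose $\kappa(X)=2$ and $D\neq0$. Then $D\cdot H\geq1$. If $K_S^2=2\chi-6$, then $D\cdot H\geq2$.
\end{lemma}
\begin{proof}
The curves of $H$-degree $0$ are those contracted by the map from $X$ to its canonical model. That model has rational singularities, so any connected union of such curves is a rational tree. Lemma \ref{lemma: boundary}(i) now gives $D\cdot H\geq1$.

Suppose $K_S^2=2\chi-6$ and $D\cdot H=1$. By Proposition \ref{prop: classical}(iii), the system $|H|$ defines a morphism $\varphi$. One component $\Gamma$ of $D$ has $H$-degree $1$, so $\varphi$ maps it isomorphically onto a line. Each connected component of $D-\Gamma$ is a rational tree contracted by $\varphi$, and it meets $\Gamma$ in at most one point because $\varphi$ is injective on $\Gamma$. Hence all connected components of $D$ are rational trees, contrary to Lemma \ref{lemma: boundary}(i).
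\end{proof}

\begin{prop}\label{prop: kappa 2}
Suppose $\kappa(X)=2$ and $D\neq0$. Then $v\geq2$ and $c\leq5v+26$. If $v\leq3$, then $c\leq33+v$.
\end{prop}
\begin{proof}
Let $a=K_S^2\geq1$ and $\delta=D\cdot H\geq1$. Then $h=a+\delta$, so Lemma \ref{lemma: comparison} gives
\begin{equation}\label{eq: general type}
a+\delta\leq v,\qquad c\leq12\chi-2a-\delta+v.
\end{equation}
In particular $v\geq2$.

\textbf{Case:} $a=2\chi-6$. Then $a\geq2$, and $\delta\geq2$ by Lemma \ref{lemma: canonical degree}. Thus $v\geq4$ and $c\leq4a+34+v\leq5v+26$.

\textbf{Case:} $a\geq2\chi-5$. Then $c\leq4a+29+v\leq5v+25$. If $v\leq3$, then $a\leq2$, hence $\chi\leq3$, and \eqref{eq: general type} gives $c\leq33+v$.
\end{proof}

\begin{corollary}\label{cor: upper bounds}
Suppose $D\neq0$.
\begin{enumerate}[\upshape (i)]
\item Either $c\leq6v+24$, or else $\kappa(X)=1$, $D\cdot F=1$, and $c\leq12v$.
\item If $|L|$ maps $X$ onto a surface, then $c\leq6v+24$.
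\item We have $c\leq N(v)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Propositions \ref{prop: ruled}, \ref{prop: kappa 0}, \ref{prop: kappa 1}, and \ref{prop: kappa 2} give the following upper bounds on $c$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Case} & any $v$ & $v=1$ & $v=2$ & $v=3$\\
\hline
$\kappa(X)=-\infty$ & $4v+12$ & $16$ & $20$ & $24$\\
$\kappa(X)=0$ & $v+24$ & $25$ & $26$ & $27$\\
$\kappa(X)=1$, $D\cdot F=1$ & $12v$ & $12$ & $24$ & $36$\\
$\kappa(X)=1$, $D\cdot F\geq2$ & $6v+24$ & $24$ & $36$ & $37$\\
$\kappa(X)=2$ & $5v+26$ & does not occur & $35$ & $36$\\
\hline
\end{tabular}
\end{center}
Since $5v+26\leq6v+24$ for $v\geq2$, and $6v+24\leq12v$ for $v\geq4$, we obtain (i) and (iii). In the third row, $L$ has degree $1$ on the elliptic curve $F$, so $h^0(L|_F)=1$ and the map given by $|L|$ is constant on $F$. This gives (ii).
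\end{proof}

\begin{prop}\label{prop: compact}
The pairs $(v,c)$ with $c>N(v)$ that occur with $D=0$ are exactly $(1,35)$, $(2,46)$, $(3,45)$, and $(4,56)$.
\end{prop}
\begin{proof}
Here $c=12\chi-v$ with $\chi\leq\lfloor v/2\rfloor+3$. For $v\geq5$ this implies $c\leq12v$. For $v\leq4$, we have $c>N(v)$ only when $\chi=\lfloor v/2\rfloor+3$. This gives the four listed pairs, and they occur by Proposition \ref{prop: classical}(iv).
\end{proof}

\section{Log Surfaces with $\bar c_2\leq12\bar c_1^2$}\label{section 3}

We call a pair of integers \textit{realizable} if it is equal to $(v,c)$ for some minimal log surface of general type with $D\neq0$.

\subsection{Elliptic Curves on Abelian Surfaces}\hfill

The construction in the next lemma goes back to Hirzebruch (\cite{Hirzebruch}).

\begin{lemma}\label{lemma: arrangement}
Let $C$ be a union of distinct elliptic curves on an abelian surface $A$. Suppose $C$ has $s\geq1$ singular points, of multiplicities $m_1,\dots,m_s$. Let $X$ be the blow-up of $A$ at these points, and let $D$ be the strict transform of $C$. Then $(X,D)$ is minimal of general type, and
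\[v=\sum_{i=1}^s(m_i-1),\qquad c=s.\]
The irreducible curves of $L$-degree $0$ are exactly the components of $D$.
\end{lemma}
\begin{proof}
Elliptic curves on $A$ are translates of subtori, so they meet transversely, and $D$ is a disjoint union of elliptic curves. Thus $c=e(X)=s$. If $E_1,\dots,E_s$ are the exceptional curves, then $L=\sum E_i+D$. This divisor has degree $0$ on each component of $D$ and degree $m_i-1\geq1$ on $E_i$. So it is nef, with the stated square. The $E_i$ are the only rational curves on $X$, so $(X,D)$ is minimal.

Any other irreducible curve of $L$-degree $0$ would be disjoint from $D$ and from all $E_i$, so its image in $A$ would be disjoint from $C$. But $C$ is an effective divisor with $C^2>0$ on an abelian surface, hence ample.
\end{proof}

\begin{prop}\label{prop: abelian range}
If $1\leq c\leq v\leq3c$, then $(v,c)$ is realizable.
\end{prop}
\begin{proof}
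Let $\zeta$ be a primitive sixth root of unity, let $T=\CC/\Z[\zeta]$, and let $\varphi:T'\to T$ be an isogeny of degree $c$. For $\lambda\in\{0,1,\zeta\}$, let $G_\lambda\subset T'\times T$ be the graph of $\lambda\varphi$. The pairwise differences of $0,1,\zeta$ are units of $\Z[\zeta]$, so any two of these graphs meet exactly in the $c$ points of $\ker\varphi\times\{0\}$. Let $F_1,\dots,F_c$ be the fibers of the projection to $T'$ through these points.

Let $0\leq j\leq c$. By Lemma \ref{lemma: arrangement}, the curve $G_0+G_1+F_1+\dots+F_j$ realizes $(c+j,c)$, and adding $G_\zeta$ to it realizes $(2c+j,c)$.
\end{proof}

\subsection{Elliptic Surfaces with a Section}

\begin{lemma}\label{lemma: weierstrass}
Let $\chi\geq1$, and let $p,q\in\CC[t]$ be coprime of degrees $\chi$ and $3\chi$. Let $X\to\PP^1$ be the relatively minimal elliptic surface defined by
\[y^2+pxy+\frac q{27}\,y=x^3.\]
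Then $\chi(\OO_X)=\chi$. The fiber over a point of $\PP^1$ has type $I_a$, where $a\geq0$ is the order of vanishing there of $q^3(p^3-q)$, viewed as a section of $\OO(12\chi)$.
\end{lemma}
\begin{proof}
View $p$ and $q$ as sections of $\OO(\chi)$ and $\OO(3\chi)$. They have no common zero on $\PP^1$. Up to non-zero constants, the discriminant of the equation is $q^3(p^3-q)$ and its invariant $c_4$ is $p(9p^3-8q)$. These have no common zero either. So the equation is everywhere minimal, with good or multiplicative reduction, and both claims follow (see \cite{Miranda}).
\end{proof}

\begin{prop}\label{prop: elliptic range}
Let $\chi\geq1$, $u\geq0$, and $0\leq a\leq10\chi$ be integers. Then $(\chi+2u,\,12\chi+u-a)$ is realizable.
\end{prop}
\begin{proof}
By Lemma \ref{lemma: weierstrass} and Proposition \ref{prop: polynomials} of the Appendix, there is a relatively minimal elliptic surface $X\to\PP^1$ with $\chi(\OO_X)=\chi$ and with a section $\Gamma$, whose fibers over $0$ and $\infty$ are reduced nodal curves with $a$ nodes in total. Let $D$ be the sum of $\Gamma$, these two fibers, and $u$ further smooth fibers.

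We have $K_X\equiv(\chi-2)F$ and $\Gamma^2=-\chi$. Hence $L\equiv\Gamma+(\chi+u)F$ and $L\cdot\Gamma=u$, so $L$ is nef and $v=\chi+2u$. The chosen fibers have total Euler characteristic $a$, and the rest of $D$ is a sphere with $u+2$ punctures. Thus $c=12\chi-a+u$.

A $(-1)$-curve $E\neq\Gamma$ is not contained in a fiber, so $L\cdot E\geq\chi+u>0$. Therefore $(X,D)$ is minimal unless $\chi=1$ and $u=0$. In that case, let $X\to X'$ contract the $(-1)$-curve $\Gamma$, and let $D'$ be the image of $D$. Then $D'$ is nodal, $(X',D')$ has the same log Chern numbers as $(X,D)$, and $K_{X'}+D'\equiv-K_{X'}$ is nef and has degree $1$ on every $(-1)$-curve. So $(X',D')$ realizes the pair.
\end{proof}

\begin{corollary}\label{cor: main range}
If $v\geq1$ and $v/3\leq c\leq12v$, then $(v,c)$ is realizable.
\end{corollary}
\begin{proof}
For $c\leq v$, use Proposition \ref{prop: abelian range}. For $c>v$ and $(v,c)\neq(2,3)$, use Proposition \ref{prop: elliptic range} and Proposition \ref{prop: intervals} of the Appendix.

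For the last pair, let $X=\PP^1\times\PP^1$, and let $D$ be a general union of curves of bidegrees $(1,1)$, $(1,1)$, $(1,0)$, and $(0,1)$. Then $L$ has bidegree $(1,1)$, and $\ell=6$ and $\nu=7$. So $(v,c)=(2,3)$ by Lemma \ref{lemma: euler}.
\end{proof}

\section{Log Surfaces with $\bar c_2>12\bar c_1^2$}\label{section 4}

It remains to realize $(1,c)$ for $13\leq c\leq25$, $(2,c)$ for $25\leq c\leq36$, and $(3,37)$. The boundary will always be an elliptic cycle, so that $c=e(X)-\nu$, and we vary $c$ by changing the length of the cycle.

\subsection{Preliminaries on Double Covers}\hfill

Let $W$ be a smooth projective surface, let $\Sigma\subset W$ be a smooth curve, and let $B\in|2M|$ be a reduced curve, where $M$ is a divisor on $W$. For $k\geq1$, we say $B$ has a \textit{contact of type $k$} with $\Sigma$ at a point if, in suitable local analytic coordinates, $\Sigma=\{x=0\}$ and $B=\{t^2+x^k=0\}$. This holds whenever $B$ has a local equation $t^2U+x^kV$ with $U,V$ units.

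\begin{lemma}\label{lemma: double cover}
Suppose $B$ is smooth away from $\Sigma$ and meets $\Sigma$ transversely except for contacts of types $k_1,\dots,k_m$. Let $\psi:S\to W$ be the minimal resolution of the double cover defined by $B\in|2M|$. Then
\[K_S=\psi^*(K_W+M),\qquad\chi(\OO_S)=2\chi(\OO_W)+\tfrac12M\cdot(K_W+M),\]
and $\psi^*\Sigma$ is a reduced nodal curve with $\sum k_i$ nodes. Over a contact of type $k$, it consists of two branches joined by a chain of $k-1$ smooth rational curves.
\end{lemma}
\begin{proof}
Over a contact of type $k$, the double cover is $(y-t)(y+t)=x^k$. This is a smooth point if $k=1$ and an $A_{k-1}$ singularity otherwise. On its minimal resolution, $x$ vanishes to order one on the two branches $y=\pm t$ and on each of the $k-1$ exceptional curves, which form a chain between the branches. Elsewhere the double cover and the preimage of $\Sigma$ are smooth. Since all singularities are rational double points, the usual formulas for double covers apply (\cite[Section V.22]{BHPV}).
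\end{proof}

\subsection{Elliptic Surfaces with a Bisection}

\begin{prop}\label{prop: bisection}
Let $m\geq1$ and $0\leq\nu\leq5$. Then $(2m,\,12m+24-\nu)$ is realized by a log surface for which $|L|$ maps $X$ onto a surface.
\end{prop}
\begin{proof}
Let $W=\F_m$ be the Hirzebruch surface with negative section $\Sigma$ and fiber $f$, and let $M=2\Sigma+(2m+2)f$. In affine coordinates $(t,x)$ with $\Sigma=\{x=0\}$, the sections of $2M$ are the polynomials $\sum_{i=0}^4a_i(t)x^i$ with $\deg a_i\leq4+im$. Let $B$ be given by
\[a_0(t)+\lambda t^2x+\mu x^k+a_4(t)x^4=0,\]
where $\lambda,\mu,a_4$ are general and $a_0,k$ are as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Case} & $a_0$ & $k$ & \textbf{Contacts with $\Sigma$}\\
\hline
$\nu=0$ & $t^4-1$ & $1$ & none\\
$1\leq\nu\leq4$ & $t^2(t^2-1)$ & $\nu$ & type $\nu$ at $t=0$\\
$\nu=5$ & $t^2(t-1)^2$ & $4$ & type $4$ at $t=0$, type $1$ at $t=1$\\
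\hline
\end{tabular}
\end{center}
The sections $a_4x^4$ have no common zero outside $\Sigma$, so $B$ is smooth away from $\Sigma$ by Bertini's theorem. It meets $\Sigma$ transversely at the simple roots of $a_0$, and the equation shows that the contacts at the double roots are as listed.

Let $\psi:X\to W$ be given by Lemma \ref{lemma: double cover}, and let $D=\psi^*\Sigma$, a curve with $\nu$ nodes. Then $K_X=\psi^*(mf)$ and $\chi(\OO_X)=m+2$. So $X$ has no $(-1)$-curves, and $e(X)=12m+24$. The divisor $L=\psi^*(\Sigma+mf)$ is nef, with $v=2m$ and $\ell=0$, and Lemma \ref{lemma: euler} gives the value of $c$. Finally, $|\Sigma+mf|$ maps $W$ onto a surface, so the same holds for $|L|$ and $X$.
\end{proof}

\begin{prop}\label{prop: long cycles}
If $6\leq\nu\leq11$, then $(2,36-\nu)$ is realizable.
\end{prop}
\begin{proof}
Take $X$ as in Lemma \ref{lemma: weierstrass} with $\chi=3$, choosing $q$ to have a simple zero at $t=1$ and a zero of order $\nu-5$ at $t=0$. Let $\Gamma_0$ be the zero section, and let $\Gamma_1$ be the section $x=y=0$. The latter has order $3$ and is disjoint from $\Gamma_0$.

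Over a zero of $q$ of order $i\geq1$, the fiber has type $I_{3i}$, and $\Gamma_1$ passes through the singular point of the Weierstrass cubic. So the class of $\Gamma_1$ in the component group $\Z/3i\Z$ is non-zero, hence equal to $\pm i$. The fiber therefore contains a chain of $i+1$ components with one end meeting $\Gamma_0$ and the other meeting $\Gamma_1$.

Let $D$ be the sum of $\Gamma_0$, $\Gamma_1$, and these chains over $t=1$ and $t=0$. It is a cycle of $2+2+(\nu-4)=\nu$ smooth rational curves. Since $K_X\equiv F$, there are no $(-1)$-curves. The divisor $L\equiv F+D$ has degree $2$ on $F$ and degree $0$ on the components of $D$. Thus $L$ is nef, $v=2$, and $c=36-\nu$.
\end{proof}

\begin{prop}\label{prop: 3 37}
The pair $(3,37)$ is realizable.
\end{prop}
\begin{proof}
Let $W=\PP^1\times\PP^1$ with coordinates $(t,x)$, let $\Sigma=\{x=0\}$, and let $f=\{t=0\}$. Put $M=2\Sigma+3f$, and let $B$ be given by
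\[t^2(t^4-1)+\lambda x+a(t)x^4=0,\]
with $\lambda$ and the sextic $a$ general. As above, $B$ is smooth away from $\Sigma$, and it has a single contact with $\Sigma$, of type $1$. The surface $S$ of Lemma \ref{lemma: double cover} has $K_S=\psi^*f$ and $\chi(\OO_S)=3$, so $e(S)=36$. The curve $\psi^*\Sigma$ has one node, and its normalization is the elliptic curve $y^2=t^4-1$.

Let $X$ be the blow-up of $S$ at the node, with exceptional curve $E$, and let $D$ be the strict transform of $\psi^*\Sigma$. Then $K_X\equiv F+E$, so $E$ is the only $(-1)$-curve. The divisor $L\equiv F+E+D$ has degrees $2,1,0$ on $F,E,D$. Hence $(X,D)$ is minimal of general type, with $v=3$ and $c=e(X)=37$.
\end{proof}

\subsection{K3 Surfaces}

\begin{prop}\label{prop: K3}
If $0\leq\nu\leq12$, then $(1,25-\nu)$ is realizable.
\end{prop}
\begin{proof}
Let $W=\PP^2$ with coordinates $(s:t:x)$, and let $\Sigma=\{x=0\}$. Consider the points $P=(1:0:0)$, $P'=(0:1:0)$, and $Q=(1:1:0)$. Let $B$ be the sextic
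\[a_0(s,t)+\lambda s^2t^3x+\mu s^{6-k}x^k+\mu't^{6-k'}x^{k'}+\eta x^6=0,\]
where $\lambda,\mu,\mu',\eta$ are general, and $a_0$ and $k,k'\in\{1,\dots,6\}$ are as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Case} & $a_0$ & $k,k'$ & \textbf{Contacts away from $Q$}\\
\hline
$\nu=0$ & $(s-t)^2(s^4+t^4)$ & $k=k'=1$ & none\\
$\nu=1$ & $(s-t)^2t^2(s^2+t^2)$ & $k=k'=1$ & type $1$ at $P$\\
$\nu\geq2$ & $(s-t)^2s^2t^2$ & $k+k'=\nu$ & type $k$ at $P$, type $k'$ at $P'$\\
\hline
\end{tabular}
\end{center}
By Bertini's theorem $B$ is smooth away from $\Sigma$, and since $\lambda$ is general it has a contact of type $1$ at $Q$. To check the last column, let $\nu\geq1$ and set $s=1$. Near $P$, the equation has the form $t^2U+\epsilon tx^5+x^kV$, where $U,V$ are units and $\epsilon$ is a constant that vanishes unless $k'=5$. Completing the square in $t$ changes the last term by a multiple of $x^{10}$, so the contact has type $k$. The argument at $P'$ is the same.

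The surface $S$ of Lemma \ref{lemma: double cover} is a K3 surface. Let $X$ be its blow-up at the node of $\psi^*\Sigma$ over $Q$, with exceptional curve $E$, and let $D$ be the strict transform of $\psi^*\Sigma$. In the three rows of the table, $D$ is respectively a smooth elliptic curve, a rational curve with one node, and a cycle of $\nu$ smooth rational curves. Since $K_X=E$, the curve $E$ is the only $(-1)$-curve. The divisor $L=E+D$ has degree $1$ on $E$ and degree $0$ on the components of $D$. Hence $(X,D)$ is minimal of general type, with $v=1$ and $c=25-\nu$.
\end{proof}

\begin{corollary}\label{cor: exceptional range}
If $v\geq1$ and $12v<c\leq N(v)$, then $(v,c)$ is realizable.
\end{corollary}
\begin{proof}
Necessarily $v\leq3$. Use Proposition \ref{prop: K3} for $v=1$, Propositions \ref{prop: bisection} (with $m=1$) and \ref{prop: long cycles} for $v=2$, and Proposition \ref{prop: 3 37} for $v=3$.
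\end{proof}

\section{Geography of Normal Gorenstein Stable Surfaces}\label{section 5}

Let $Y$ be a normal Gorenstein stable surface with minimal resolution $\rho:X\to Y$. The normal Gorenstein log canonical surface singularities are the rational double points, the simple elliptic singularities, and the cusps (see \cite[Chapter 4]{KM} and \cite{FPR}). Suppose $Y$ has $k$ singularities of the last two kinds. Their reduced preimages $D_1,\dots,D_k$ are disjoint elliptic cycles, and for $D=\sum D_j$ we have
\begin{equation}\label{eq: stable}
L=K_X+D=\rho^*K_Y,\qquad\chi(\OO_Y)=\chi(\OO_X)+k.
\end{equation}
Thus $(X,D)$ is a minimal log surface of general type with $v=K_Y^2$ and $\ell=0$, and $\rho$ contracts exactly the curves of $L$-degree $0$.

\subsection{Restrictions on the Invariants}

\begin{lemma}\label{lemma: stable section}
If $X$ has an elliptic fibration $X\to B$ with $D\cdot F=1$, then $K_Y^2=\chi(\OO_Y)-1$.
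\end{lemma}
\begin{proof}
The horizontal part of $D$ is a section. It is not rational, by Lemma \ref{lemma: boundary}(iii) and $\ell=0$. So it is a smooth elliptic curve, say $D_1$, and $g(B)=1$. The curves $D_2,\dots,D_k$ lie in fibers.

Let $F_0$ be a fiber containing a $(-1)$-curve $E$. As $L\cdot F_0=1$, the curve $E$ has multiplicity $1$ in $F_0$, we have $L\cdot E=1$, and $\rho$ contracts $F_0-E$. Since $E\cdot(F_0-E)=1$, the support of $F_0-E$ is connected. Moreover $D\cdot E=2$ while $D_1\cdot E\leq1$, so $E$ meets some $D_j$ with $j\geq2$. It follows that $F_0-E$ has support $D_j$ and that $E\cdot D_j=1$.

The divisor $K_X$ is non-negative on the components of $D_j$, so
\[1\leq-D_j^2=K_X\cdot D_j\leq K_X\cdot(F_0-E)=1.\]
Hence $(E+D_j)^2=0$, and Zariski's lemma gives $F_0=E+D_j$. After contracting $E$, this fiber becomes an elliptic cycle and contains no $(-1)$-curve.

Conversely, let $j\geq2$. Since $K_X\cdot D_j>0$ and $K_X\cdot F=0$, the fiber containing $D_j$ contains a $(-1)$-curve $E_j$. So contracting $E_2,\dots,E_k$ gives the relatively minimal model, which has no multiple fibers. By Proposition \ref{prop: classical}(ii), we get $K_X\equiv\chi(\OO_X)F+\sum_{j\geq2}E_j$. Therefore
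\[K_Y^2=L\cdot K_X=\chi(\OO_X)+k-1=\chi(\OO_Y)-1.\qedhere\]
\end{proof}

The next proof follows the classical proof of Noether's inequality, whose logarithmic versions are developed in \cite{Sakai} and \cite{TZ}.

\begin{prop}\label{prop: stable necessary}
We have $\chi(\OO_Y)\geq1$, and either $K_Y^2\geq2\chi(\OO_Y)-6$ or $K_Y^2=\chi(\OO_Y)-1$.
\end{prop}
\begin{proof}
For $k=0$ this is Proposition \ref{prop: classical}(iii), so let $k\geq1$. The fibers of a ruling contain no elliptic cycle. Hence if $X$ is birationally ruled over a curve of positive genus, that curve is elliptic, and each $D_j$ is a smooth elliptic curve dominating it. In particular $\chi(\OO_X)\geq0$ in all cases, and $\chi(\OO_Y)\geq1$ by \eqref{eq: stable}.

For the second claim we may assume $\chi(\OO_Y)\geq4$. Let $P=h^0(L)$. By Serre duality on $Y$, we have $P\geq\chi(\OO_Y)-1\geq3$. So it suffices to show that either $v\geq2P-4$ or Lemma \ref{lemma: stable section} applies. Let $M$ be the moving part of $|L|$.

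We first show that $K_X\cdot M\geq0$. This is clear if $\kappa(X)\geq0$, as $M$ is nef. If $\kappa(X)=-\infty$, then $k\geq3$ by \eqref{eq: stable}. Consider the exact sequence
\[H^0(L)\longrightarrow\bigoplus_{j=1}^kH^0(\omega_{D_j})\cong\CC^k\longrightarrow H^1(K_X).\]
If $X$ is rational, the last group vanishes. Otherwise it has dimension $1$, and the last map is non-zero on each summand, because the dual map $H^1(\OO_X)\to H^1(\OO_{D_j})$ is non-zero by the first paragraph. In both cases the kernel contains a vector with no zero coordinate. So some section of $L$ vanishes nowhere on $D$. This gives $D\cdot M=0$ and $K_X\cdot M=L\cdot M\geq0$.

\textbf{Case:} $|M|$ maps $X$ onto a surface. Resolve its base points by $X'\to X$, and let $C$ be a general member of the resulting base point free system. Then $C$ is smooth and irreducible, and $K_{X'}\cdot C\geq K_X\cdot M\geq0$. Thus $0<C^2\leq2g(C)-2$. Since $h^0(\OO_C(C))\geq P-1$, Clifford's theorem gives $v\geq C^2\geq2P-4$.

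\textbf{Case:} $|M|$ is composed with a pencil. Then $M\equiv aF$, where $F$ is an irreducible general member of the pencil and $a\geq P-1\geq2$. We have $v\geq L\cdot M=a\,L\cdot F$. If $L\cdot F\geq2$, then $v\geq2P-2$. Otherwise $L\cdot F=1$ by Lemma \ref{lemma: boundary}(ii), and $v\geq2$. The Hodge index theorem gives $vF^2\leq1$, so $F^2=0$ and the pencil is a fibration. In the equality $1=K_X\cdot F+D\cdot F$, both terms are non-negative and the first is even. Hence $F$ is elliptic and $D\cdot F=1$, so Lemma \ref{lemma: stable section} applies.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{lemma: contraction}
Let $C$ be a union of $k$ elliptic curves on an abelian surface, and suppose the singularities of $C$ are $v\geq1$ nodes. Let $(X,D)$ be as in Lemma \ref{lemma: arrangement}. Then $D$ can be contracted to give a normal Gorenstein stable surface $Y$ with $K_Y^2=v$ and $\chi(\OO_Y)=k$.
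\end{lemma}
\begin{proof}
A nef log canonical divisor on a surface is semiample (\cite{Fujita}). By Lemma \ref{lemma: arrangement}, the birational morphism $X\to Y$ defined by a large multiple of $L$ contracts exactly the $k$ disjoint elliptic curves of $D$. The resulting singularities are simple elliptic, hence Gorenstein and log canonical, and $K_Y$ is ample. The invariants are given by Lemma \ref{lemma: arrangement} and \eqref{eq: stable}.
\end{proof}

\begin{prop}\label{prop: stable existence}
Let $v,\chi\geq1$ be integers with $v\geq2\chi-6$ or $v=\chi-1$. Then there is a normal Gorenstein stable surface $Y$ with $K_Y^2=v$ and $\chi(\OO_Y)=\chi$.
\end{prop}
\begin{proof}
\textbf{Case:} $v=2\chi-6$ or $v=2\chi-5$. Take the canonical model of a surface from Proposition \ref{prop: classical}(iv).

\textbf{Case:} $v=\chi-1$. Let $T$ be an elliptic curve. Apply Lemma \ref{lemma: contraction} to the union of $T\times\{0\}$ and $v$ curves of the form $\{x\}\times T$.

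\textbf{Case:} $\chi\geq2$ and $v\geq2\chi-4$. Put $m=v-2\chi+4$. If $m\geq1$, let $T=\CC/\Z[\sqrt{-m}]$, and let $G\subset T\times T$ be the graph of multiplication by $\sqrt{-m}$. If $m=0$, let $T$ be any elliptic curve, and let $G=T\times\{y\}$ with $y\neq0$. In both cases $G$ meets $T\times\{0\}$ in $m$ points. Adding $\chi-2$ general curves $\{x\}\times T$ to these two curves gives $\chi$ elliptic curves with $m+2(\chi-2)=v$ nodes. Now apply Lemma \ref{lemma: contraction}.

\textbf{Case:} $\chi=1$. Let $\gamma$ be a point of order $2v$ on an elliptic curve $T$, and let $A=(T\times T)/\langle(\gamma,\gamma)\rangle$. The images of the two axes are elliptic curves on $A$ meeting in $2v$ points. Lemma \ref{lemma: contraction} gives a surface $Y'$ with $K_{Y'}^2=2v$ and $\chi(\OO_{Y'})=2$.

The map $(x,y)\mapsto(y+\gamma,x)$ induces an involution $\iota$ of $A$ that exchanges the two curves. A fixed point would give $(y+\gamma-x,\,x-y)=(j\gamma,j\gamma)$ for some $j\in\Z$. Then $(2j-1)\gamma=0$, which is impossible because $\gamma$ has even order. So $\iota$ acts freely on $A$ and on its blow-up. It exchanges the two singular points of $Y'$, and therefore acts freely on $Y'$. The quotient $Y=Y'/\iota$ is a normal Gorenstein stable surface with $K_Y^2=v$ and $\chi(\OO_Y)=1$.
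\end{proof}

\appendix

\section{Two Elementary Computations}

\begin{prop}\label{prop: polynomials}
Let $\chi\geq1$ and $0\leq a\leq10\chi$ be integers. There are coprime $p,q\in\CC[t]$ of degrees $\chi$ and $3\chi$ such that the orders of vanishing at $0$ and at $\infty$ of the section $q^3(p^3-q)$ of $\OO(12\chi)$ add up to $a$.
\end{prop}
\begin{proof}
Suppose first that $a=3i+j$ with $0\leq i\leq3\chi$ and $0\leq j\leq\chi$. Let $q$ be monic of degree $3\chi$, vanishing to order exactly $i$ at $0$. Let $p_0$ be the polynomial part of the expansion of $q^{1/3}$ at infinity, so that $p_0$ is monic of degree $\chi$ and $\deg(p_0^3-q)<2\chi$. Put $p=p_0+w$, where $w$ is a general polynomial of degree $\chi-j$.

Then $\deg p=\chi$ and $\deg(p^3-q)=3\chi-j$. For $j\geq1$, the leading term of $p^3-q$ comes from $3p_0^2w$, and for $j=0$ we use that the leading coefficient of $w$ is general. Since the constant term of $w$ is general, $p$ is coprime to $q$ and $p(0)^3\neq q(0)$. So the orders of vanishing at $0$ and $\infty$ are $3i$ and $j$.

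This covers every $a$ unless $\chi=1$ and $a\in\{2,5,8\}$. For these three values, take $p=t+1$ and, respectively,
\[q=t^3+3t^2+2,\qquad q=t^3+3t^2+t,\qquad q=t^3+3t^2.\]
Then $q(-1)\neq0$, and $p^3-q$ equals $3t-1$, $2t+1$, or $3t+1$. The order at $\infty$ is $2$, and the order at $0$ is $0$, $3$, or $6$.
\end{proof}

\begin{prop}\label{prop: intervals}
Let $v,c\in\Z$ satisfy $1\leq v<c\leq12v$ and $(v,c)\neq(2,3)$. Then $(v,c)=(\chi+2u,\,12\chi+u-a)$ for some integers $\chi\geq1$, $u\geq0$, and $0\leq a\leq10\chi$.
\end{prop}
\begin{proof}
For $0\leq u\leq(v-1)/2$, put $\chi=v-2u$. The available values of $c$ are the integers in
\[J_u=[2\chi+u,\,12\chi+u].\]
The interval $J_0$ has right endpoint $12v$, and both endpoints decrease as $u$ grows. If $\chi\geq3$, the right endpoint $12\chi+u-23$ of $J_{u+1}$ is at least $2\chi+u$, so $J_u$ and $J_{u+1}$ overlap. Hence the union of the $J_u$ is $[c_0,12v]$, where $c_0=(v+3)/2$ if $v$ is odd and $c_0=v/2+3$ if $v$ is even. We have $c_0\leq v+1$ unless $v=2$, in which case $c_0=4$.
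\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV} W. Barth, K. Hulek, C. Peters, and A. Van de Ven, \textit{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bla94]{Blache} R. Blache, \textit{Positivity results for Euler characteristics of singular surfaces}, Math. Z. \textbf{215} (1994), 1--12.

\bibitem[Che91]{Chen} Z. Chen, \textit{The existence of algebraic surfaces with preassigned Chern numbers}, Math. Z. \textbf{206} (1991), 241--254.

\bibitem[DS18]{DS} L. F. Di Cerbo and M. Stover, \textit{Classification and arithmeticity of toroidal compactifications with $3\bar c_2=\bar c_1^2=3$}, Geom. Topol. \textbf{22} (2018), 2465--2510.

\bibitem[FPR15]{FPR} M. Franciosi, R. Pardini, and S. Rollenske, \textit{Log-canonical pairs and Gorenstein stable surfaces with $K_X^2=1$}, Compos. Math. \textbf{151} (2015), 1529--1542.

\bibitem[Fuj84]{Fujita} T. Fujita, \textit{Fractionally logarithmic canonical rings of algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984), 685--696.

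\bibitem[Hir84]{Hirzebruch} F. Hirzebruch, \textit{Chern numbers of algebraic surfaces: an example}, Math. Ann. \textbf{266} (1984), 351--356.

\bibitem[Hor76a]{Hor1} E. Horikawa, \textit{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976), 357--387.

\bibitem[Hor76b]{Hor2} E. Horikawa, \textit{Algebraic surfaces of general type with small $c_1^2$, II}, Invent. Math. \textbf{37} (1976), 121--155.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LR16]{LR} W. Liu and S. Rollenske, \textit{Geography of Gorenstein stable log surfaces}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2563--2588.

\bibitem[Mir89]{Miranda} R. Miranda, \textit{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[Miy84]{Miyaoka} Y. Miyaoka, \textit{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

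\bibitem[NP24]{NP} B. Naskr\k{e}cki and P. Pokora, \textit{On the geography of log-surfaces}, arXiv:2412.14635.

\bibitem[PT26]{PT} R. Pardini and S. Tirabassi, \textit{Numerical inequalities for quasi-projective surfaces}, arXiv:2603.27596.

\bibitem[Per81]{Persson} U. Persson, \textit{Chern invariants of surfaces of general type}, Compositio Math. \textbf{43} (1981), 3--58.

\bibitem[Sak80]{Sakai} F. Sakai, \textit{Semi-stable curves on algebraic surfaces and logarithmic pluricanonical maps}, Math. Ann. \textbf{254} (1980), 89--120.

\bibitem[Som84]{Sommese} A. J. Sommese, \textit{On the density of ratios of Chern numbers of algebraic surfaces}, Math. Ann. \textbf{268} (1984), 207--221.

\bibitem[TZ92]{TZ} S. Tsunoda and D.-Q. Zhang, \textit{Noether's inequality for non-complete algebraic surfaces of general type}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 21--38.

\bibitem[Urz10]{Urzua} G. Urz\'ua, \textit{Arrangements of curves and algebraic surfaces}, J. Algebraic Geom. \textbf{19} (2010), 335--365.

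\bibitem[Zha92]{Zhang} D.-Q. Zhang, \textit{Noether's inequality for non-complete algebraic surfaces of general type, II}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 679--707.

\end{thebibliography}

\end{document}
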